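\documentclass[11pt,leqno]{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GT}{\mathcal{GT}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Universal elements for doubling geodesic trees]
{A short proof of the non-existence of universal doubling geodesic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eriksson-Bique and Garg constructed trivalent geodesic trees $T_a$,
$a\in[1/4,1/3]$, and showed that a geodesic tree of bounded valence with
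uniformly relatively separated branch points contains bi-Lipschitz copies of
at most countably many of them. We give a short proof of their theorem. At a
point of differentiability, the parameter $a$ is approximated at every small
scale by a ratio of distances between three branch points of the target, and
only boundedly many triples are available at any one scale. The argument gives
an explicit finite bound on the number of parameters once the distortion and
the images of two points are fixed. It also applies when the target is an
arbitrary quasiconformal tree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

One way to understand a class of metric spaces is to look for a single model
that contains all of its members. Whether there is such a model inside the
class, a \emph{universal element}, depends on how much distortion the
embeddings are allowed. This paper concerns metric trees and bi-Lipschitz
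embeddings. The terminology is recalled in Section~\ref{S:prelim}.

For more flexible maps the known results are positive. Topologically universal
trees are classical \cite{Nad92}. Bonk and Meyer \cite{BM20}, generalizing a
theorem of Tukia and V\"ais\"al\"a on arcs \cite{TV80}, showed that a
quasisymmetric change of metric makes any quasiconformal tree geodesic.
Chrontsios-Garitsis, Ioannidis, and Vellis \cite{CGIV} found, for each bound on
the valence, a quasisymmetrically universal element among the quasiconformal
trees that satisfy the branch separation condition of \cite{BM22}. For recent
work on planar trees with this property, see \cite{IV}.

In the bi-Lipschitz category, Euclidean models are available. This is due to
Gupta, Krauthgamer, and Lee \cite{GKL03} for doubling geodesic trees, and to
David, Eriksson-Bique, and Vellis \cite{DEV23} for all quasiconformal trees. It
is natural to ask for a model that is again a tree. For $n\ge3$ and
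$c\in(0,1)$, write $\GT(n,c)$ for the geodesic trees with valence at most $n$
and branch separation constant $c$.

\begin{question}[{see \cite[Question~1.11]{CGIV}}]
Does some member of $\GT(n,c)$ contain a bi-Lipschitz copy of every other
member?
\end{question}

Eriksson-Bique and Garg \cite{EG} showed that the answer is no. Their examples
$T_{a,c}$, described in Section~\ref{S:trees}, are combs whose teeth are placed
by repeatedly cutting an interval in the proportions $a:(1-2a):a$. Our purpose
is to give a short and self-contained proof of their main theorem.

\begin{theorem}[{\cite[Theorem~1.1]{EG}}]\label{thm:main}
Let $n,n_M\ge3$ and $c,c_M\in(0,1)$. Then $T_{a,c}\in\GT(n,c)$ for all
$a\in[1/4,1/3]$. If $M\in\GT(n_M,c_M)$, then $T_{a,c}$ has a bi-Lipschitz
embedding into $M$ for at most countably many $a\in[1/4,1/3]$.
\end{theorem}

As $[1/4,1/3]$ is uncountable, the question is settled at once.

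\begin{corollary}[{\cite[Corollary~1.2]{EG}}]
None of the classes $\GT(n,c)$ has a bi-Lipschitz universal element, and
neither does their union.
\end{corollary}

\subsection{An extension: quasiconformal targets}

A small addition to the proof removes the assumptions that the target is
geodesic and that its branch points are separated.

\begin{theorem}\label{thm:qc}
Let $c\in(0,1)$ and let $M$ be a quasiconformal tree. Then $T_{a,c}$ has a
bi-Lipschitz embedding into $M$ for at most countably many $a\in[1/4,1/3]$.
In particular, there is no bi-Lipschitz universal element among all doubling
geodesic trees, or among all quasiconformal trees.
\end{theorem}

\subsection{Proof strategy and main tools}

The proof in \cite{EG} compares two nearby parameters $a$ and $b$. It selects
intervals on which the two embeddings stretch almost maximally, in the spirit
of Burago and Kleiner \cite{BK98}. It then shows by induction that the two
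subdivisions have the same images along most chains of descendants. Finally, it
uses the law of large numbers to see that corresponding descendants have
incomparable lengths.

We avoid these three steps by comparing many parameters at one point and one
scale. Suppose that several of the combs are embedded with distortion $L$ and
that their spines go to the same arc of $M$. By Lebesgue's theorem, there is a
point $z$ of the arc at which all the inverse maps are differentiable. At a
small scale $r$ around $z$, the comb with parameter $a$ marks three branch
points $u<v<w$, of height at least a fixed multiple of $r$, such that
$(v-u)/(w-u)$ is close to $a$. Different parameters therefore mark different
triples. But branch separation leaves room for only boundedly many such
triples, with a bound independent of $r$.

The examples are those of \cite{EG}. We also take from that paper the
observation that embeddings control heights, and the idea of sorting embeddings
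by their distortion and by the images of two branch points. Differentiation is
a classical tool against bi-Lipschitz embeddings; see for instance
\cite{HM82,Sem96}. What we add is the count of triples at a common point of
differentiability. No result of \cite{EG} is assumed.

\subsection{Structure of the paper}

Section~\ref{S:prelim} fixes definitions. Section~\ref{S:intervals} shows how a
derivative detects the parameter, and Section~\ref{S:trees} describes the
examples. Theorem~\ref{thm:main} is proved in Section~\ref{S:proof}.
Section~\ref{S:qc}, which is not needed for Theorem~\ref{thm:main}, contains
the proof of Theorem~\ref{thm:qc}.

\section{Preliminaries and background}\label{S:prelim}

\subsection{Notation and mappings}

We fix $c\in(0,1)$ and abbreviate $T_{a,c}$ to $T_a$. The length of an interval
$J$ is $|J|$. A map $f$ is \emph{$L$-bi-Lipschitz} if
$L^{-1}d(x,y)\le d(f(x),f(y))\le Ld(x,y)$ for all $x,y$. The only analytic
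result we use is Lebesgue's theorem: \emph{a real-valued Lipschitz function on
an interval is differentiable almost everywhere} \cite[Theorem~7.20]{Rud87}.

\subsection{Metric trees and branch separation}

By a \emph{metric tree} we mean a compact, connected, locally connected metric
space $T$ with exactly one arc $[x,y]_T$ between any two distinct points $x,y$.
It is \emph{geodesic} if all these arcs are isometric to intervals. The
\emph{branches} at $p\in T$ are the components of $T\setminus\{p\}$, and their
number is the \emph{valence} of $p$. Branches are open, and for $x,y\ne p$ one
has the standard criterion (see \cite[Section~2]{BM20})
\begin{equation}\label{eq:branches}
 x\text{ and }y\text{ lie in different branches at }p
 \quad\Longleftrightarrow\quad p\in[x,y]_T .
\end{equation}
The points of valence at least $3$ are the \emph{branch points}, and they form
the set $\B(T)$. The \emph{height} $H_T(p)>0$ of a branch point is the third
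largest of the diameters of its branches. A geodesic tree $T$ belongs to
$\GT(n,c)$ if all valences are at most $n$ and
\begin{equation}\label{eq:sep}
 d_T(p,q)\ge c\min\{H_T(p),H_T(q)\}
 \qquad\text{for all distinct }p,q\in\B(T).
\end{equation}

\begin{lemma}\label{lem:heights}
Let $f:T\to M$ be an $L$-bi-Lipschitz map between metric trees. Then
$f([x,y]_T)=[f(x),f(y)]_M$. If $p\in\B(T)$, then $f(p)\in\B(M)$ and
$H_M(f(p))\ge H_T(p)/L$.
\end{lemma}

\begin{proof}
The image of an arc is an arc, which gives the first assertion. By
\eqref{eq:branches}, it follows that $f$ sends different branches at $p$ into
different branches at $f(p)$. It shrinks their diameters by a factor of at most
$L$.
\end{proof}

\section{Lipschitz maps of intervals}\label{S:intervals}

\subsection{The subdivision rule}

Let $a\in[1/4,1/3]$. The \emph{cut points} of an interval $J=[s,t]$ are
$s+a|J|$ and $t-a|J|$. They divide $J$ into three closed intervals, its
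\emph{children}. The \emph{$a$-cells} are $[0,1]$ (generation $0$), its
children (generation $1$), their children, and so on.

The ratio of the length of a child to that of its parent is $a$ or $1-2a$, and
$1/4\le a\le 1-2a\le1/2$. Hence, for all $x\in[0,1]$ and $r\in(0,1)$,
\begin{equation}\label{eq:cell}
 \text{there is an $a$-cell $J$ with $x\in J$ and } r/4<|J|\le r.
\end{equation}
Indeed, descend through cells containing $x$ and stop at the first one of
length at most $r$.

\subsection{Recovering the parameter from a derivative}

\begin{lemma}\label{lem:ratio}
Let $h$ be an increasing bi-Lipschitz map of $[0,1]$ onto an interval, and
suppose that $h^{-1}$ is differentiable at $z$. For an $a$-cell $J=[s,t]$ with
$z\in h(J)$, put
\[
 (u,v,w)=\bigl(h(s),\,h(s+a|J|),\,h(t)\bigr).
\]
Then $(v-u)/(w-u)\to a$ as $|J|\to0$.
\end{lemma}

\begin{proof}
Let $g=h^{-1}$ and $\lambda=g'(z)$. Since $g$ is bi-Lipschitz, $\lambda\ne0$.
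The points $u,v,w$ lie within $w-u$ of $z$, and $w-u\to0$. Thus
\[
 g(y)=g(z)+\lambda(y-z)+o(w-u)\qquad\text{for }y=u,v,w.
\]
Substituting this into the identity $g(v)-g(u)=a\,(g(w)-g(u))$ gives
$\lambda(v-u)=a\lambda(w-u)+o(w-u)$. Now divide by $\lambda(w-u)$.
\end{proof}

\section{A family of geodesic trees}\label{S:trees}

We recall the construction from \cite[Section~4]{EG}. Start with the interval
$[0,1]$, called the \emph{spine}, and glue segments, called \emph{legs}, to it
by one endpoint:
\begin{itemize}
\item two legs of length $c$ at each of the points $0$ and $1$;
\item one leg of length $ca|J|$ at each cut point of each $a$-cell $J$.
\end{itemize}
The resulting space, with its path metric, is $T_a$.

\begin{proposition}\label{prop:Ta}
For every $a\in[1/4,1/3]$ we have $T_a\in\GT(3,c)$. The endpoints and the cut
points of an $a$-cell $J$ are branch points of height at least $c|J|/4$.
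\end{proposition}

\begin{proof}
An arc can enter a leg only if it ends in that leg, so arcs in $T_a$ are unique
and are geodesics. In particular, $T_a$ is connected and locally connected.
Only finitely many legs exceed any given positive length. Hence a sequence in
$T_a$ either has infinitely many terms in one leg or approaches the spine, and
in both cases it has a convergent subsequence. So $T_a$ is a geodesic tree.

A cut point of a cell is not interior to any cell of a later generation, so it
carries exactly one leg. Thus the branch points are $0$, $1$ and the cut
points, and each has valence $3$. At each of them, any branch that is not a leg
contains the legs at $0$ or at $1$, and so has diameter at least $c$. Therefore
\[
 H_{T_a}(0)=H_{T_a}(1)=c,\qquad
 H_{T_a}(p)=ca|J|\quad\text{if $p$ is a cut point of $J$.}
\]
An endpoint of $J$ is $0$, $1$, or a cut point of a longer cell. Since
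$a\ge1/4$, the height bound follows.

Finally, we show that distinct branch points $p,q$ satisfy
\begin{equation}\label{eq:sepTa}
 |p-q|\ge\min\{H_{T_a}(p),H_{T_a}(q)\},
\end{equation}
which implies \eqref{eq:sep}. This is clear if $\{p,q\}=\{0,1\}$. Otherwise, we
may assume that $p$ is a cut point of a cell $J$ and that $q$ appears in the
subdivision no later than $p$. Then $q$ is not interior to either of the two
children of $J$ that meet at $p$. Hence $|p-q|\ge a|J|\ge H_{T_a}(p)$.
\end{proof}

\begin{remark}\label{rem:plane}
As observed in \cite{EG}, $T_a$ embeds bi-Lipschitzly in $\R^2$, and is
therefore doubling. We include the verification for use in Section~\ref{S:qc}.
Draw the spine horizontally and the legs vertically, with one leg up and one
down at $0$ and at $1$. This map $\Phi$ is $1$-Lipschitz, and it preserves the
distance between points over the same point of the spine. If $x,y$ lie over
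$p\ne q$, at distances $\alpha\ge\beta\ge0$ from the spine, then
$\beta\le|p-q|$ by \eqref{eq:sepTa}. So
\[
 d_{T_a}(x,y)=\alpha+\beta+|p-q|\le(\alpha-\beta)+3|p-q|
 \le4|\Phi(x)-\Phi(y)|.
\]
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{S:proof}

\subsection{Counting parameters along one arc}

\begin{proposition}\label{prop:count}
Let $M\in\GT(n_M,c_M)$, let $m,m'\in M$, and let $L\ge1$. There are at most
\[
 \Bigl(1+\frac{32L^2}{c\,c_M}\Bigr)^{3}
\]
parameters $a\in[1/4,1/3]$ for which some $L$-bi-Lipschitz map $f_a:T_a\to M$
satisfies $f_a(0)=m$ and $f_a(1)=m'$.
\end{proposition}

\begin{proof}
It suffices to bound the size of a nonempty finite set $A$ of such parameters.
Fix a map $f_a$ for each $a\in A$.

\smallskip\noindent
\emph{Step 1: a common point of differentiability.}
By Lemma~\ref{lem:heights}, every $f_a$ maps the spine onto the arc
$\Gamma=[m,m']_M$. Identify $\Gamma$ isometrically with a real interval whose
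left endpoint is $m$. The maps $h_a=f_a|_{[0,1]}$ are then increasing and
bi-Lipschitz. By Lebesgue's theorem, there is a point $z\in\Gamma$ at which all
the functions $h_a^{-1}$, $a\in A$, are differentiable.

\smallskip\noindent
\emph{Step 2: different parameters give different triples.}
For $r\in(0,1)$ and $a\in A$, use \eqref{eq:cell} to choose an $a$-cell
$J=[s,t]$ with $z\in h_a(J)$ and $r/4<|J|\le r$. Put
\[
 (u_a,v_a,w_a)=\bigl(h_a(s),\,h_a(s+a|J|),\,h_a(t)\bigr).
\]
By Lemma~\ref{lem:ratio}, $(v_a-u_a)/(w_a-u_a)\to a$ as $r\to0$. These finitely
many limits are distinct, so we can fix an $r$ for which the triples
$(u_a,v_a,w_a)$, $a\in A$, are pairwise distinct.

\smallskip\noindent
\emph{Step 3: there are few triples.}
The points $s$, $s+a|J|$ and $t$ lie within $r$ of $h_a^{-1}(z)$. By
Proposition~\ref{prop:Ta}, they are branch points of height at least $cr/16$.
By Lemma~\ref{lem:heights}, their images $u_a,v_a,w_a$ belong to the set
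\begin{equation}\label{eq:F}
 F=\Bigl\{p\in\Gamma\cap\B(M):\ d_M(p,z)\le Lr,\ \
 H_M(p)\ge\frac{cr}{16L}\Bigr\},
\end{equation}
which does not depend on $a$. Hence $\#A\le(\#F)^3$. The points of $F$ lie in
an interval of length $2Lr$, and by branch separation in $M$ they are at least
$c_Mcr/(16L)$ apart. Thus $\#F\le1+32L^2/(c\,c_M)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Proposition~\ref{prop:Ta} gives $T_a\in\GT(3,c)\subseteq\GT(n,c)$.

For each $k\in\N$, the branch points of $M$ of height at least $1/k$ are
$(c_M/k)$-separated. Since $M$ is compact, there are finitely many of them, and
so $\B(M)$ is countable. A bi-Lipschitz embedding $f:T_a\to M$ is
$L$-bi-Lipschitz for some $L\in\N$, and $f(0),f(1)\in\B(M)$ by
Lemma~\ref{lem:heights}. There are thus countably many possibilities for
$(L,f(0),f(1))$. By Proposition~\ref{prop:count}, each of them occurs for only
finitely many $a$. \qed

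\section{Embeddings into quasiconformal trees}\label{S:qc}

\subsection{Preliminaries}

A metric tree $M$ is \emph{quasiconformal} if it has two properties. First, it
is \emph{doubling}: a fixed number of balls of radius $R/2$ suffices to cover
any ball of radius $R$. Second, it has \emph{bounded turning}: for some
$C\ge1$, we have $\diam[x,y]_M\le C\,d_M(x,y)$ for all $x,y$. The following
packing estimate takes the place of branch separation. Estimates of this kind
are standard for such trees; compare \cite{BM20}.

\begin{lemma}\label{lem:pack}
Let $M$ be a quasiconformal tree and let $\Lambda>0$. There is $N=N(M,\Lambda)$
such that, for every arc $\Gamma\subset M$, every $z\in M$ and every $\rho>0$,
at most $N$ branch points $p\in\Gamma$ satisfy $d_M(p,z)\le\Lambda\rho$ and
$H_M(p)\ge\rho$.
\end{lemma}

\begin{proof}
Let $p$ be such a point. The arc $\Gamma$ meets at most two branches at $p$, so
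some branch $B_p$ of diameter at least $\rho$ is disjoint from $\Gamma$. Since
$B_p\cup\{p\}$ is connected, there is $p^*\in B_p$ with $d_M(p,p^*)=\rho/3$.

Let $q\ne p$ be another such point. The connected set $B_q\cup\{q\}$ avoids $p$
and contains $q\notin B_p$, so it lies in a branch at $p$ other than $B_p$. By
\eqref{eq:branches}, $p\in[p^*,q^*]_M$, and bounded turning gives
$d_M(p^*,q^*)\ge\rho/(3C)$. All the points $p^*$ lie within $(\Lambda+1)\rho$
of $z$. The doubling property now bounds their number independently of
$\Gamma$, $z$ and $\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:qc}}

Fix $L\ge1$ and $m,m'\in M$, and let $A$, $f_a$ and $\Gamma$ be as in the proof
of Proposition~\ref{prop:count}. Choose $a_0\in A$ and identify $\Gamma$ with
$[0,1]$ by means of $f_{a_0}$. In this coordinate the maps $h_a$ are again
increasing and bi-Lipschitz, so Steps 1 and 2 apply. As in Step 3, we get
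$\#A\le(\#F)^3$, with $F$ defined by \eqref{eq:F}. Lemma~\ref{lem:pack}, with
$\rho=cr/(16L)$, gives $\#F\le N(M,16L^2/c)$. Hence only finitely many
parameters correspond to each choice of $(L,m,m')$.

It remains to check that $\B(M)$ is countable. By Lemma~\ref{lem:pack} with
$\rho=1/k$ and $\Lambda=k\diam M$, an arc contains finitely many branch points
of height at least $1/k$, and hence countably many in all. Since branches are
open, \eqref{eq:branches} shows that every branch point lies on an arc joining
two points of a fixed countable dense subset of $M$. So $\B(M)$ is countable,
and the first assertion follows as in Section~\ref{S:proof}. The second
assertion follows because each $T_a$ is a doubling geodesic tree, by
Remark~\ref{rem:plane}, and such trees are quasiconformal. \qed

\begin{thebibliography}{99}

\bibitem{BM20}
M.~Bonk and D.~Meyer, \emph{Quasiconformal and geodesic trees},
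Fund. Math. \textbf{250} (2020), 253--299.

\bibitem{BM22}
M.~Bonk and D.~Meyer, \emph{Uniformly branching trees},
Trans. Amer. Math. Soc. \textbf{375} (2022), 3841--3897.

\bibitem{BK98}
D.~Burago and B.~Kleiner, \emph{Separated nets in Euclidean space and Jacobians
of biLipschitz maps}, Geom. Funct. Anal. \textbf{8} (1998), 273--282.

\bibitem{CGIV}
E.~K.~Chrontsios-Garitsis, F.~Ioannidis, and V.~Vellis,
\emph{Universal quasiconformal trees}, arXiv:2411.01726 (2024).

\bibitem{DEV23}
G.~C.~David, S.~Eriksson-Bique, and V.~Vellis, \emph{Bi-Lipschitz embeddings of
quasiconformal trees}, Proc. Amer. Math. Soc. \textbf{151} (2023), 2031--2044.

\bibitem{EG}
S.~Eriksson-Bique and M.~Garg, \emph{On universal elements for doubling
geodesic trees}, arXiv:2609.09110 (2026).

\bibitem{GKL03}
A.~Gupta, R.~Krauthgamer, and J.~R.~Lee, \emph{Bounded geometries, fractals,
and low-distortion embeddings}, Proc. 44th IEEE Symposium on Foundations of
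Computer Science (2003), 534--543.

\bibitem{HM82}
S.~Heinrich and P.~Mankiewicz, \emph{Applications of ultrapowers to the uniform
and Lipschitz classification of Banach spaces}, Studia Math. \textbf{73}
(1982), 225--251.

\bibitem{IV}
F.~Ioannidis and V.~Vellis, \emph{Quasiconformal uniformization and extension
for planar trees}, arXiv:2610.14236 (2026).

\bibitem{Nad92}
S.~B.~Nadler, Jr., \emph{Continuum Theory: An Introduction},
Marcel Dekker, 1992.

\bibitem{Rud87}
W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw-Hill, 1987.

\bibitem{Sem96}
S.~Semmes, \emph{On the nonexistence of bilipschitz parameterizations and
geometric problems about $A_\infty$-weights}, Rev. Mat. Iberoamericana
\textbf{12} (1996), 337--410.

\bibitem{TV80}
P.~Tukia and J.~V\"ais\"al\"a, \emph{Quasisymmetric embeddings of metric
spaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{5} (1980), 97--114.

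\end{thebibliography}

\end{document}
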